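\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sch}[2]{\langle J\amalg #1\amalg 1\langle #2\rangle\rangle}
\newcommand{\pf}{\noindent\textit{Proof. }}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}
\title{SYMMETRIC DIVIDING CURVES OF DEGREE 7:\\ A SHORT PROOF AND A CORRECTION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Brugall\'e states that the real schemes $\sch48$ and $\sch84$ are realizable by symmetric dividing pseudoholomorphic curves of degree $7$, but not by algebraic ones. We prove this for the first scheme by an explicit equation and Abel's theorem. For the second scheme the statement is false: the same equation, with two constants changed, gives an algebraic realization.
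\end{abstract}
\tableofcontents

\section{Introduction and statements of results}

\subsection{Brief history}
Most known restrictions on the topology of real algebraic plane curves also hold for real pseudoholomorphic curves, so the two classes are hard to tell apart. One way to separate them is to impose a symmetry. Orevkov and Shustin \cite{OS} did this in degree $8$. Brugall\'e \cite{Br} then classified symmetric curves of degree $7$. His main conclusion \cite[Theorems 1.7 and 1.8]{Br} is that, for dividing curves, the two classifications differ at the schemes $\sch48$ and $\sch84$.

His proof uses Orevkov's braid method \cite{O1}, with computations of Alexander polynomials and Garside normal forms. The algebraic prohibitions require in addition a cubic resolvent, the graphs of trigonal curves \cite{O2}, and an algorithmic search among such graphs. We know of no other proof. The later account \cite[\S2]{O3} lists this work under the trigonal method, and \cite{FOS} reuses its computation.

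None of these tools is used below. Both constructions come from one equation. The prohibition follows from the theorems of B\'ezout and Abel and from the formula of complex orientations. Every computation can be done by hand.

The idea that Abel's theorem separates algebraic curves from pseudoholomorphic ones is Orevkov's \cite{O3}; it was inspired by Kummer and Shaw \cite{KS}. Totally real pencils of adjoint curves, like the one in Lemma \ref{parity}, were obtained for dividing $(M-2)$-curves by Manzaroli \cite{Ma}. The construction follows Viro's method of perturbing quasihomogeneous singularities \cite{V1}. The use of a non-analytic perturbation, and of a rescaling to make it symplectic, is also taken from Orevkov \cite{O1,O3}.

\subsection{Classification results}
A real curve $C\subset\mathbb CP^2$ is \textit{symmetric} if it is invariant under $s:[x:y:z]\mapsto[x:-y:z]$. It is \textit{dividing} if $C\setminus\R C$ is disconnected. A symmetric real \textit{pseudoholomorphic} curve is holomorphic for a tame almost complex structure which is preserved by $s$ and reversed by the complex conjugation. The scheme $\sch\alpha\beta$ consists of a pseudo-line $J$, an oval $O$, and empty ovals: $\alpha$ \textit{outer} ones outside $O$ and $\beta$ \textit{inner} ones inside $O$.

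\begin{thm}\label{main}
The real scheme $\sch48$ is realizable by a nonsingular symmetric dividing real pseudoholomorphic curve of degree $7$. It is not realizable by such an algebraic curve.
\end{thm}
\pf See Propositions \ref{pseudo} and \ref{prohib}.\fin

\begin{thm}\label{counter}
The real scheme $\sch84$ is realizable by a nonsingular symmetric dividing real algebraic curve of degree $7$, and hence by a pseudoholomorphic one.
\end{thm}
\pf See Proposition \ref{alg}.\fin

Thus the theorem of \cite{Br} cannot be proved as printed. Of its four assertions about these two schemes, we prove three and disprove the fourth. The case overlooked there is identified after Proposition \ref{alg}. We neither use nor reprove the other entries of the lists in \cite{Br}, on which the two classifications agree. Granting those entries, the classifications differ by exactly one scheme.

\section{Preliminaries}

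\subsection{The quotient curve}
Call $\{y=0\}$ the \textit{axis}, put $p=[0:1:0]$, and call the lines through $p$ \textit{vertical}. A nonsingular symmetric algebraic curve of degree $7$ has an equation $f(x,y^2)=0$, where
$$f(x,w)=a_1w^3+a_3w^2+a_5w+a_7 .$$
Here $a_i$, like $b_i$ later on, is a real binary form of degree $i$ written in the affine coordinate $x$. The quotient $X=C/s$ is the curve $\{f=0\}$ in the ruled surface $\Sigma_2$. The double covering $C\to X$ is branched at seven points of the axis and at $p$, so $X$ has genus $6$. We use the same names for these points on $C$ and on $X$.

The real part of $\Sigma_2\setminus\{w=\infty\}$ is a cylinder on which the sign of $w$ is well defined. At $p$ the curve $\R X$ leaves this cylinder through $w=-\infty$ and returns through $w=+\infty$. The curve $\R C$ is the double of the part $w\ge0$ of $\R X$.

The discriminant of $f$ with respect to $w$ is a form of degree $16$. Suppose that its roots are simple. The real ones cut $\R P^1$ into \textit{gaps}, over which $X$ has one real branch, and intervals over which it has three. Over an interval of the second kind there is either an oval, lying above or below the third branch, or an S-shaped arc, called a \textit{zigzag}.

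\subsection{Two classical theorems}
A half $C^+$ of a dividing curve induces a \textit{complex orientation} on $\R C$. An oval is \textit{negative} if it turns in the disk $\R P^2\setminus J$ in the same sense as $J$ runs along the boundary, and \textit{positive} otherwise. Let $\Lambda_\pm$ be the numbers of positive and negative ovals. Let $\Pi_+$ (resp.\ $\Pi_-$) count the nested pairs of ovals of opposite (resp.\ equal) signs. For a dividing curve of degree $7$ with $l$ ovals, the Rokhlin--Mishachev formula \cite{Ro} reads
\begin{equation}\label{rokhlin}
\Lambda_+-\Lambda_-+2(\Pi_+-\Pi_-)=l-12 .
\end{equation}

We use Abel's theorem in the following form. When an effective divisor on a compact Riemann surface moves continuously in its linear system, the integrals of a holomorphic $1$-form along the paths of its points add up to zero.

\section{Perturbation of a singular quotient curve}\label{perturb}

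\subsection{Two local models}
Let $g_1$ and $g_2$ be the polynomials
$$w^3-(3xUV+\varepsilon)w-xU^3-x^2V^3$$
with $(U,V)=(1,1)$ and $(U,V)=(5x+16,\ x+20)$ respectively.

\begin{lemma}\label{local}
For small $\varepsilon>0$, the discriminants of $g_1$ and $g_2$ have $4$ and $10$ simple real roots. Both curves have a zigzag over $x=0$, whose top branch continues to the right. The first curve has an oval over $x=1$. The second has four ovals, over $x=-8,1,8,64$. Each oval lies below the third branch.
\end{lemma}
\pf The discriminant $4(3xUV+\varepsilon)^3-27(xU^3+x^2V^3)^2$ increases with $\varepsilon$. For $\varepsilon=0$ it equals $-27x^2(U^3-xV^3)^2$. Put $x=\tau^3$. Then $\tau V-U$ is $\tau-1$ in the first case and $(\tau+2)(\tau-1)(\tau-2)(\tau-4)$ in the second. So the roots for $\varepsilon=0$ are the listed values of $x$. They are double, and each opens into an interval with three real branches.

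Near the origin the curve is approximately $U(0)^3x=w^3-\varepsilon w$. At any other listed value, the polynomial with $\varepsilon=0$ equals $(w+\tau^2V)^2(w-2\tau^2V)$, and $V>0$.\fin

Fix such an $\varepsilon$ and put $h(x,w)=-g_2(x,-w)-w^3-x^5$. All monomials $x^iw^j$ of $h$ satisfy $3i+5j<15$.

\subsection{The equation}
Let $\rho$ be a smooth real function of $|x|$, equal to $0$ for $|x|\le2$ and to $1$ for $|x|\ge3$. Let $(a,b)$ be $(-1,0)$ or $(7,5)$. For $1\gg\delta_1\gg\delta_2\gg\delta_3>0$, perturb $f_0=w^3+x^5(x+1)^2$ to
\begin{align*}
f=f_0&+(x+1)\big(a\delta_1^2x^2w^2+b\delta_1\rho\,x^4w\big)\\
&-x^4\big(3\delta_2(x+1)+\varepsilon\delta_2^4\big)w-\delta_2^3x^6(x+1)\\
&+\delta_3^{15}\,h(x/\delta_3^3,\ w/\delta_3^5).
\end{align*}
For $(a,b)=(-1,0)$ the function $\rho$ disappears and $f$ is a polynomial.

Add the three perturbations in turn, each small enough not to disturb the simple roots of the discriminant created before it. At the $i$-th step, substitute as below and let $\delta_i\to0$.
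$$\begin{array}{c|l|l}
\text{near}&\text{substitution}&\text{limit curve}\\ \hline
x=\infty&x=-1/(\delta_1^3x'),\quad w=x^2/(\delta_1\sigma)&x'=\sigma^3+b\sigma^2+a\sigma\\
x=-1&x+1=\delta_2^3x',\quad w=\delta_2^2w'&g_1(x',w')=0\\
x=0&x=\delta_3^3x',\quad w=\delta_3^5w'&g_2(x',-w')=0
\end{array}$$
The terms added at earlier steps have higher weight and vanish in the limit. In the first line $p$ is the point $\sigma=0$, and the cubic has two real critical points.

The discriminant of $f_0$ has roots of multiplicities $2,4,10$ at $\infty,-1,0$. The table gives the same numbers of simple real roots for $f$. There are no others: none lies in the annulus $2\le|x|\le3$, and Rouch\'e's theorem applies on either side of it.

Hence $X=\{f=0\}$ is nonsingular. It has three zigzags $Z_{-1}$, $Z_0$, $Z_\infty$. An arc $L$ of $\R X$ starts from the top branch of $Z_{-1}$, runs to the right through $Z_0$, and enters $Z_\infty$ as the branch with the smallest $\sigma$. \emph{One oval lies below $L$ and four lie above it.}

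\subsection{Doubling}
Choose $e_1$ and $e_2\ne\infty$ in the open intervals under $Z_{-1}$ and $Z_\infty$. Let $K\subset\R P^1$ be the arc from $e_1$ to $e_2$ through $0$. Let $q$ be a real quadratic form with roots $e_1,e_2$ which is negative inside $K$. For large $\lambda>0$ define
$$C_\pm=\big\{f\big(x,\pm(y^2+\lambda q(x))\big)=0\big\}\subset\mathbb CP^2 .$$

As a form of degree $7$, $\lambda^{-3}f(x,\pm\lambda q)$ tends to $\pm q^3$. So the parabola $w=\pm\lambda q$ meets $X$ at seven points. One is near $p$. The others lie one on each of the three real branches near $e_1$ and near $e_2$. All are real and transverse. Thus $C_\pm$ is a nonsingular symmetric surface of degree $7$.

Its real part is the double of $\R X\cap\{\pm w\ge\lambda q\}$. Up to isotopy, this set is the part of $\R X$ over $K$, with one change. A short arc ending at $p$ is removed if $\infty\in K$, and added if $\infty\notin K$.

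\begin{lemma}\label{dividing}
The curves $C_\pm$ are dividing.
\end{lemma}
\pf Over the upper half-plane, $f$ has three distinct continuous roots $w_1,w_2,w_3$. Over a gap exactly one of them is real. Its index does not change across an oval, so it is constant between consecutive zigzags and can be read from $f_0$. On the three intervals cut out by $-1,0,\infty$, the argument of $x^{5/3}(x+1)^{2/3}$ takes the values $0$, $5\pi/3$, $7\pi/3$. These are distinct modulo $\pi$, so the three indices are distinct. Number the roots so that $w_3$ is real over the gap outside $K$. Then $w_3$ is non-real over every gap in $K$.

The functions $\pm w_j-\lambda q$ do not vanish in the upper half-plane. Choose their square roots $y_j$ so that, away from $e_1$, $e_2$, $\infty$ and as $\lambda\to\infty$,
$$y_1\sim y_2\sim\sqrt{-\lambda q},\qquad y_3\sim-\sqrt{-\lambda q}.$$
Over a gap with $w_k=\bar w_j$, $k\ne j$, the product $y_jy_k$ is real and nonzero. It is negative, since $y_1y_2\sim-\lambda q$ outside $K$ and $y_jy_3\sim\lambda q$ in $K$. Hence $y_k=-\bar y_j$. Any other non-real value of a $y_j$ at a real $x$ is purely imaginary.

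So, over the real line, the set of non-real values of $y_1,y_2,y_3$ is invariant under $y\mapsto-\bar y$. Take the three graphs $y=y_j(x)$ and their images under $(x,y)\mapsto(\bar x,-\bar y)$. In $C_\pm\setminus\R C_\pm$ these six half-sheets are glued only to one another, and not to the other six.\fin

\section{Pseudoholomorphic statement}

\begin{prop}\label{pseudo}
The scheme $\sch48$ is realizable by a nonsingular symmetric dividing real pseudoholomorphic curve of degree $7$.
\end{prop}
\pf Take $(a,b)=(7,5)$ and the curve $C_-$. The critical values of $\sigma^3+5\sigma^2+7\sigma$ are $-3$ and $-49/27$. So $\infty\notin K$, and the three values of $\sigma$ over $e_2$ are negative. Therefore $L$ is the top branch at both ends of $K$. At each end, the other two branches join in an arc below $L$.

The parabola $w=-\lambda q$ passes above $L$ and bounds a disk with it. This disk contains just the four upper ovals. Hence $L$ doubles to an oval with $8$ inner ovals. The lower oval and the two end arcs give $2+1+1$ outer ovals, and the short arc at $p$ gives $J$. The curve is dividing by Lemma \ref{dividing}.

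The surface $C_-$ is complex analytic except over $2\le|x|\le3$, where it consists locally of six smooth graphs. Apply $y\mapsto\mu y$ with $\mu>0$ small. The graphs become $C^1$-close to the axis, so the surface becomes symplectic for the Fubini--Study form. Choose a metric, invariant under $s$ and the conjugation, for which the tangent planes of the surface are perpendicular to their symplectic complements. The compatible almost complex structure obtained from this metric by polar decomposition preserves these planes and has the required symmetries.\fin

\section{Algebraic statements}

\subsection{Construction}
\begin{prop}\label{alg}
The scheme $\sch84$ is realizable by a nonsingular symmetric dividing real algebraic curve of degree $7$.
\end{prop}
\pf Take $(a,b)=(-1,0)$ and the curve $C_+$. It is algebraic, and it is dividing by Lemma \ref{dividing}. The zigzag $Z_\infty$ is $x'=\sigma^3-\sigma$, with $p$ in its middle. Choose $e_2$ at a small $x'>0$, so that $\infty\in K$.

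The three points over $e_2$ have $\sigma$ close to $-1$, slightly negative, and close to $1$. Since $w$ is a positive multiple of $1/\sigma$, the second point is the lowest and the third is the highest. The first, which is the end of $L$, lies between them. The arc joining the second point to the third passes through $p$. It goes down from the lowest point to $w=-\infty$, and comes back from $w=+\infty$ to the highest point.

Hence the part of $\R X$ above the parabola $w=\lambda q$ consists of $L$ and of the following pieces:
\begin{itemize}
\item below $L$: the end arc at $e_1$, one oval, and the arc going down from the lowest point over $e_2$ until it meets the parabola again;
\item above $L$: four ovals, and the arc from $p$ to the highest point over $e_2$.
\end{itemize}
The pieces below $L$ lie in the disk bounded by $L$ and the parabola. They give $1+2+1$ inner ovals. The pieces above $L$ give $8$ outer ovals and $J$.\fin

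\noindent\textbf{Remark.} The proof of \cite[Proposition 5.3]{Br} performs an elementary transformation at $p$, and takes the resulting double point to have non-real tangents. This means that the other two points of the fiber through $p$ are non-real. On our curve they are real. A pseudoholomorphic curve can be modified so that $p$ leaves the zigzag \cite[Proposition 2.7]{Br}, but that move is not available for algebraic curves. The prohibition below makes no assumption on the fiber through $p$.

\subsection{Prohibition: the invariant components}
From now on, suppose that $C$ is a nonsingular symmetric dividing algebraic curve of degree $7$ with real scheme $\sch48$. After a small symmetric perturbation, its vertical tangencies other than $p$ are simple.

We begin with an observation of Fiedler (see \cite[Proposition 2.11]{Br}). Near the real point $p$, the involution $s$ acts on $C$ as a half-turn. So it exchanges the halves of $C$ and reverses the complex orientation. Hence all eight fixed points are real, and each invariant component contains two of them.

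The invariant components are therefore $J$, $O$ and two empty ovals $O_1,O_2$. Since $J$ meets the axis an odd number of times, it contains $p$. By parity, $O_1$ and $O_2$ are both outer or both inner. We call these cases (out) and (in).

The other ten ovals give five ovals of $\R X$ in $\{w>0\}$, which we call \textit{free}. A fiber that meets a free oval meets it twice, counting multiplicity, and meets the rest of $X$ at a single point. For an inner oval, this point comes from $O$ and lies above the oval.

The next lemma is a standard convexity argument; compare \cite[Lemma 2.5]{Br}.

\begin{lemma}\label{conic}
Let $A$ be a point inside a non-invariant inner oval, and let $Q$ be its vertical projection to the axis. On the axis, $Q$ and $J$ separate $O_1$ from $O_2$.
\end{lemma}
\pf Put $A'=s(A)$ and take points $P_i$ of the axis inside $O_i$. The segment $AQA'$ lies inside $O$. If the lemma fails, we may assume that a segment $QP_1P_2$ of the axis avoids $J$. Lift the disk $\R P^2\setminus J$ to the unit sphere. Then $Q$ is a positive combination of $A,A'$, and $P_1$ is a positive combination of $A,A',P_2$.

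Take a nonsingular conic through $A,A',P_1,P_2$ and a point inside a fifth empty oval. A connected part of it which avoids $J$ lifts to one half of a quadratic cone. By strict convexity, such a part cannot contain all four points. So the conic meets $J$, necessarily at least twice. It also meets five empty ovals twice each. By B\'ezout's theorem it meets $O$ at most twice, and its part inside $O$ is a single arc.

This arc contains $A$ and $A'$, so $Q$ is inside the conic. Thus $P_1,P_2$ separate $A,A'$ on the conic, and the arc contains some $P_i$. Then $O_1$ and $O_2$ are inner and the arc contains all four points, a contradiction.\fin

Take as line at infinity a vertical line just beyond an inner free oval, so that $x=\infty$ is in a gap. It meets $\R C$ only at $p$ and at two points of $O$. Let $c_1,\dots,c_7$ be the points of $C$ on the axis, from left to right. By Lemma \ref{conic} they belong to
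$$O,O_1,O_1,J,O_2,O_2,O\quad\text{(out)},\qquad O_1,O_1,O,J,O,O_2,O_2\quad\text{(in)},$$
and no inner free oval lies over the segment $c_1c_7$.

Choose $C^+$ so that $J$ runs upwards. Put $\nu_i=1$ if $\R C$ goes up at $c_i$, and $\nu_i=-1$ otherwise. Also put $c_8=p$ and $\nu_8=1$.

\begin{lemma}\label{order}
The points $c_1,\dots,c_7,p$ lie on one component $\Gamma$ of $\R X$. Up to the change $x\mapsto-x$, their order along $\Gamma$ from $x=-\infty$ to $x=+\infty$, and the signs $(\nu_1,\dots,\nu_7)$, are
$$\begin{array}{lll}
\text{\rm(out)}&c_1,c_2,c_3,p,c_4,c_5,c_6,c_7,&(-,-,+,+,+,-,-);\\
\text{\rm(in)}&c_3,c_2,c_1,p,c_4,c_7,c_6,c_5,&(+,-,-,+,-,-,+).
\end{array}$$
\end{lemma}
\pf We count rotation numbers, in the manner of Viro \cite{V2}. For real $x$, let $n(x)$ be the sum of the signs of $\operatorname{Im}y$ over the non-real points $(x,y)\in C^+$. For large $|x|$ there are two such points, with ordinates $y$ and $-\bar y$, and $y/x$ is continuous at infinity. So $n(+\infty)-n(-\infty)=\pm4$.

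The function $n$ jumps only at vertical tangents of $\R C$, including the asymptote of $J$. At a finite tangency point, $C^+$ is locally $\{\operatorname{Im}y>0\}$ if the curve goes up, and $\{\operatorname{Im}y<0\}$ if it goes down. So the jump is $1$ where the curve turns left and $-1$ where it turns right. The contributions are as follows.
\begin{itemize}
\item The affine part of $J$ gives $1$ or $-1$, according as it approaches its asymptote from the right or from the left. The jump at the asymptote cancels this.
\item The two affine arcs of $O$ open to opposite sides and cross the axis in the same direction. Together they give $0$.
\item Every other oval gives $\pm2$. Two symmetric ovals turn in the same sense, so the five pairs give $4$ modulo $8$.
\end{itemize}
Hence $O_1$ and $O_2$ turn in opposite senses, and $\nu_i=\nu_{8-i}$ for $1\le i\le7$.

The part $w\le0$ of $\R X$ contains four disjoint arcs joining $c_1,\dots,c_8$ in pairs. They lie in a half-plane, so each joins an even index to an odd one. Each lifts to an arc of $C^+$ on which $y$ is purely imaginary, so its two ends have the same $\nu_i$. Summing over the arcs gives $\nu_1+\nu_3=\nu_2+1$.

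In case (out) we have $\nu_3=-\nu_2$, and in case (in) we have $\nu_1=-\nu_2$. This gives the stated signs. Up to reflection, the signs force the pairings $(12)(38)(45)(67)$ and $(18)(23)(47)(56)$ respectively, and these give the stated orders.\fin

We now move the line at infinity, without changing these lists, so that exactly one inner free oval lies to the left of $c_1$.

\subsection{Prohibition: a coordinate on $\Gamma$}
The real holomorphic forms on $X$ are $H\,dx/f_w$ with $H=b_1w+b_3$. They form a space of dimension $6$, and each has $10$ zeros. The expressions $G=b_0w^2+b_2w+b_4$ form a space of dimension $9$. They cut linearly equivalent divisors of degree $14$ on $X$, which contain $p$ exactly when $b_0=0$. In both cases the number of zeros on each component of $\R X$ is even.

Choose a real holomorphic form $\omega\ne0$ whose integrals along the five free ovals vanish. It has two zeros on each of them, hence none on $\Gamma$. Scale it so that $\int_\Gamma\omega=1$, and put $t=\int\omega$. On each free oval, choose the constant so that $\max t=-\min t$.

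\emph{We identify a point of $\Gamma$ with its coordinate $t$.} The part $x\neq\infty$ of $\Gamma$ is then an open interval of length $1$, ordered as in Lemma \ref{order}. If $G$ has two zeros on each free oval, let $\theta(G)$ be the sum of $t$ over these ten zeros. The letter $z$ denotes a choice of one point on each free oval.

\begin{lemma}\label{abel}
Given $z$ and $P_0,P_1,P_2\in\Gamma$, there is a unique $G\ne0$, up to a factor, which vanishes at these eight points, counted with multiplicity. It has two zeros on each free oval and one further zero $P_3\in\Gamma$. The origin of $t$ on $\Gamma$ can be chosen so that, for all such data,
$$P_0+P_1+P_2+P_3+\theta(G)\equiv p\pmod 1 .$$
\end{lemma}
\pf Eight linear conditions have a nonzero solution. By parity, it has one more zero on each of the six components, and this accounts for all $14$. Suppose that there is a pencil of solutions. Going once around the pencil makes $P_3$ go once around $\Gamma$, while $\theta$ returns to its value. This contradicts Abel's theorem.

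So $G$ depends continuously on the data, which form a connected set. By Abel's theorem the left side is constant modulo $1$. A shift of the origin makes this constant equal to $p$.\fin

The origin may still be shifted by multiples of $1/3$.

\begin{lemma}\label{parity}
In case {\rm(out)}, the number $S=c_1+\dots+c_7-p$ is an odd integer.
\end{lemma}
\pf The forms $G\,dx/(yf_w)$ are holomorphic on $C$ and odd under $s$. Their integrals along two symmetric ovals are equal, and their integral along $\R C=\partial C^+$ is zero. So the vanishing of the integrals along all $14$ components amounts to at most $5+4-1=8$ conditions. Let $\omega'=G_0\,dx/(yf_w)$ be a nonzero solution.

The lift of $\omega$ to $C$ is even under $s$, and its integrals along all components vanish too. Every nonzero real combination of $\omega$ and $\omega'$ has $28$ zeros, hence exactly two on each component.

Regard $t$ as a function on $\R C$, with values in $[c_7,c_1+1]$ on $O$. By Abel's theorem, its sum over the zeros is the same for $\omega$ and $\omega'$. The zeros of $\omega$ are the eight fixed points and the extrema of $t$ on the other ovals. They give $c_1+\dots+c_7+1+p$. The divisor of $\omega'$ is the lift of that of $G_0$. By Lemma \ref{abel} it gives an element of $2p+2\Z$.\fin

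\subsection{Prohibition: an auxiliary cubic}
Given $z$, take $H=b_1w+b_3\neq0$ vanishing at $z$. By parity all ten of its zeros are on the free ovals. So it has none on $\Gamma$, and it is unique up to a factor. Since every real fiber meets $\Gamma$, the forms $b_1$ and $b_3$ are coprime.

Consider the five points of $\Gamma$ in the fibers of $z$. Call them $u_0<u_1<\cdots$ for the inner ovals. For the outer ovals call them $v_1$ in case (out), and $v_1<v_2$ in case (in). As $z$ varies, they stay in five disjoint arcs of $\Gamma$. Their fibers meet $\Gamma$ only once, so their position along $\Gamma$ relative to any other point is given by the abscissa.

\begin{lemma}\label{roots}
The form $b_3$ has three real roots $\xi_1,\xi_2,\xi_3$, with
$$x(u_0)<\xi_1<x(c_1),\qquad x(c_3)<\xi_2<x(c_4),\qquad x(c_7)<\xi_3<x(u_1).$$
The root $\xi$ of $b_1$ satisfies $\xi_1<\xi<x(v_k)<\xi_2$ for every $k$.
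\end{lemma}
\pf Along the affine part of $\Gamma$, the polynomial $H$ changes sign only at $p$. Say it goes from $-$ to $+$. Then $b_3<0$ at $c_1,c_2,c_3$, and $b_3>0$ at $c_4,\dots,c_7$. In the fiber of $u_k$, the zero of $H$ lies between the axis and $\Gamma$. So $b_3>0$ at $x(u_0)$ and $b_3<0$ at $x(u_1)$. This locates the $\xi_j$. Likewise $b_1$ changes sign between $x(u_0)$ and $x(u_1)$.

The graph $w=-b_3/b_1$ avoids $\Gamma$. Followed to the right from $x(u_0)$, it is enclosed by $O$ until it reaches the axis. Hence $\xi>\xi_1$. If $\xi>\xi_2$, its part over $[\xi_1,\xi_2]$ is a bounded arc in $\{w\le0\}$. This arc would cut the arc of $\Gamma$ going from $c_1$ or $c_3$ down to $p$. Hence $\xi<\xi_2$.

So the graph is positive exactly over $(\xi,\xi_2)$ and outside $[\xi_1,\xi_3]$. The second part lies inside $O$. The points of $z$ on outer ovals therefore belong to the first.\fin

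Let $R(x)$ be the monic quintic whose roots are the abscissae of $z$. Solve $b_1b_4-b_2b_3=R$ and put
$$\eta=\frac{b_2w+b_4}{b_1w+b_3}.$$
This function is defined up to a positive factor and the addition of an affine function of $x$. Its numerator vanishes at $z$. By Lemma \ref{abel}, the $G$ which vanish at $z$ and $p$ are exactly the combinations of $H$, $xH$ and $\eta H$.

If the free ovals were shrunk to points, $(x,\eta)$ would map $X$ onto a plane cubic, and the next lemma would express the group law of that cubic.

For $P_1<P_2<P_3$ in the affine part of $\Gamma$, let $D$ be the determinant with rows $(1,x(P_i),\eta(P_i))$. Let $\theta=\theta(G)$, where $G$ vanishes at $z,p,P_1,P_2$.

\begin{lemma}\label{sign}
For a suitable origin of $t$, the determinant $D$ always has the sign of $\sin\pi(P_1+P_2+P_3+\theta)$. If $P_1$ and $P_2$ are fixed, or depend continuously on $z$, then $\theta=0$ for some $z$.
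\end{lemma}
\pf As a function of $P_3$, the determinant is a nonzero multiple of $G/H$. By Lemma \ref{abel} it has the same zeros as the sine, and they are simple in our range. So the quotient of the two extends to a continuous function without zeros on the connected set of all $(z,P_1,P_2,P_3)$. A shift of the origin by $1/3$ changes its sign.

We have $\theta\ge0$ when $z$ consists of the maxima of $t$, and $\theta\le0$ when it consists of the minima. So $\theta$ vanishes somewhere.\fin

The origin may still be shifted by multiples of $2/3$.

For points chosen among the $c_i,u_k,v_k$, the sign of $D$ can be read from partial fractions. At all these points $\eta=b_4/b_3$. At $u_k$ and $v_k$ we also have $\eta=b_2/b_1$. Let $\varphi$ be one of these two fractions which equals $\eta$ at the three points. Then
\begin{equation}\label{det}
D=\prod_{i<j}\big(x(P_j)-x(P_i)\big)\ \sum_{\text{poles }\zeta}\ \frac{\operatorname{res}_\zeta\varphi}{\prod_i\,(x(P_i)-\zeta)} .
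\end{equation}
Now $b_4/b_3-b_2/b_1=R/(b_1b_3)$, and $b_1b_3<0$ for large $x$. Lemma \ref{roots} gives the order of all zeros and poles of this function, hence the signs of the residues:
$$\begin{array}{l|l|c|c}
&\text{order of abscissae}&b_2/b_1\text{ at }\xi&b_4/b_3\text{ at }\xi_1,\xi_2,\xi_3\\ \hline
\text{(out)}&u_0,\xi_1,\xi,v_1,\xi_2,\xi_3,u_1,u_2,u_3&+&+,-,+\\
\text{(in)}&u_0,\xi_1,\xi,v_1,v_2,\xi_2,\xi_3,u_1,u_2&+&+,+,-
\end{array}$$

\subsection{Prohibition: end of the proof}
\begin{prop}\label{prohib}
The scheme $\sch48$ is not realizable by a nonsingular symmetric dividing real algebraic curve of degree $7$.
\end{prop}
\pf Write $[P_1,P_2,P_3]$ for the sum $P_1+P_2+P_3$, computed for a $z$ with $\theta=0$. Different brackets may use different $z$. This is harmless, because we never compare two points attached to the same oval.

Call a number $r$ \textit{good} if $\sin\pi r>0$. We use the rule
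\begin{equation}\label{rule}
r,r'\text{ good and }r'<r+1\quad\Longrightarrow\quad\lfloor r'\rfloor\le\lfloor r\rfloor .
\end{equation}
We test brackets by Lemma \ref{sign} and (\ref{det}). We take $\varphi=b_4/b_3$ if some $c_i$ occurs, and $\varphi=b_2/b_1$ otherwise. In every case below, all terms of the sum in (\ref{det}) have the same sign. A bracket containing $u_0+1$ is good when the triple containing $u_0$ instead has $D<0$.

\medskip\noindent\textit{Case} (in). Put $u_3=u_0+1$. The numbers
$$[v_1,v_2,c_7],\qquad[v_1,v_2,u_3],\qquad[v_1,u_2,u_3],\qquad[u_1,u_2,u_3]$$
are good. Each is less than the preceding one plus $1$. To see this, add $1$ to the first entry of the preceding bracket, move that entry to the end, and compare term by term. By (\ref{rule}), the integer part of the last number is at most that of the first.

The number $c_7+c_6+c_5$ is greater than the first and less than the last. So it has the same integer part and is good. But $c_7<c_6<c_5$ have decreasing abscissae, and (\ref{det}) gives $D<0$ for this triple. This is a contradiction.

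\medskip\noindent\textit{Case} (out). Put $u_4=u_0+1$. The numbers
$$[c_1,c_4,u_1],\qquad[c_1,c_4,u_4],\qquad[v_1,u_3,u_4],\qquad[u_2,u_3,u_4]$$
are good. Again each is less than the preceding one plus $1$. The first step uses $u_4<u_1+1$, and the other two are as above.

Choose the origin so that the first number lies in $(0,1)$. By (\ref{rule}) the last is less than $1$. Hence $u_1$ and all the $c_i$ are less than $1/3$, and $c_1+c_4>-1/3$. It follows that
$$S=(c_1+c_5)+(c_2+c_6)+(c_3+c_7)+(c_4-p)>-1 .$$
By Lemma \ref{parity}, $S\ge1$. Since $c_3<p$ and $c_5+c_6+c_7<1$, we obtain
\begin{equation}\label{key}
c_1+c_2+c_4>0 .
\end{equation}
We show that (\ref{key}) determines the complex orientation, and that this orientation violates (\ref{rokhlin}).

Take $P\in(c_2,c_3)$ and $P'\in(c_5,c_6)$ with $x(P)<x(P')$. Choose $z$ with $\theta=0$ for this pair, and normalize $\eta$ to vanish at $P$ and $P'$. Its third zero on $\Gamma$ is $1-P-P'$. By (\ref{key}) and the bound $c_i<1/3$, this zero lies in $(c_7,c_1+1)$. So $\eta$ has one simple zero on each of the arcs coming from $O_1$, $O_2$ and $O$. For $Q$ just after $P'$ we have $0<P+P'+Q<1$, so $\eta(Q)>0$ by Lemma \ref{sign}. Hence $\eta<0$ on the arc $[p,c_4]$, which comes from $J$.

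Consider the rational function $\chi=\eta/y$ on $C$. It has at most $17$ poles: the seven points $c_i$, and the ten points over the remaining five zeros of $H$. It has degree $\pm1$ on $J$, and increases when $J$ is run upwards. On each of $O,O_1,O_2$ its zeros and poles alternate, so it has degree $\pm2$.

Next consider a free oval. As a map from the $(x,w)$-plane to $\R P^1$, $\eta$ is continuous outside $z$. Near a point of $z$ it is, to first order, a projective coordinate on the lines through that point. Indeed, the Jacobian of its numerator and denominator there is $\pm R'\ne0$. Along the oval, the chord from this point makes a half-turn. Since $\eta_w=-R/H^2$, the degree of $\eta$ along the counterclockwise oval is $1$ if $R'<0$ at this point, and $-1$ if $R'>0$. The same holds for $\chi$ on the two corresponding ovals of $C$.

The absolute values of all these degrees add up to $1+6+10=17$. So $\chi^{-1}(\R P^1)=\R C$, and the complex orientation is the direction in which $\chi$ increases.

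The ovals corresponding to $u_0,v_1,u_1,u_2,u_3$ thus turn alternately clockwise and counterclockwise, starting with clockwise. The first two lie to the left of $J$ and the others to the right, since the graph of $-b_3/b_1$ joins them to the axis at $\xi_1$, $\xi_2$ and $\xi_3$ respectively. A negative oval turns counterclockwise on the left of $J$ and clockwise on the right. So the signs of these five pairs are $+,-,-,+,-$.

By Lemma \ref{order}, $O$ is positive and $O_1,O_2$ are negative. Hence four inner ovals are positive and four are negative, and all four outer ovals are negative. The left side of (\ref{rokhlin}) equals $-3$, while its right side equals $13-12=1$.\fin

\end{document}
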